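\documentclass{llncs}
\usepackage{fullpage}
\usepackage{amsmath,amssymb}

\title{Exact Thresholds for the Complexity of Fan-Planarity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
A graph is \emph{fan-planar} if it can be drawn so that the edges crossing any given edge form a fan. Binucci et al.\ proved that recognizing these graphs is NP-complete. We determine exactly where this hardness begins for four graph parameters. The problem is NP-complete for $3$-connected cubic graphs that become planar after deleting one edge. It is also NP-complete for graphs whose treewidth and feedback vertex number are both at most three. If any one of these four bounds is lowered, every graph that satisfies it is fan-planar. The first result holds with a polynomial gap: for some $\varepsilon>0$, it is NP-hard to decide whether an $n$-vertex graph of that kind is $1$-planar or not even $n^{\varepsilon}$-planar.
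\end{abstract}

\section{Introduction}\label{se:intro}

Much recent work in graph drawing concerns drawings in which crossings are allowed but certain crossing patterns are not (see~\cite{dlm} for a survey). Examples are \emph{$k$-planar drawings}, with at most $k$ crossings on each edge; \emph{fan-planar drawings}~\cite{ku}, where the edges that cross a given edge share an end-vertex; and \emph{$k$-matching-planar drawings}~\cite{hkw}, where no edge is crossed by $k+1$ pairwise independent edges. For each such family one wants to know whether its graphs can be recognized efficiently and, if not, which restrictions on the input help.

The best understood case is $1$-planarity. Testing it is NP-complete~\cite{gb,km}, also for $3$-connected graphs~\cite{abgr}, for graphs of bounded bandwidth~\cite{bce}, and for \emph{near-planar} graphs (planar graphs plus one edge) of bounded degree~\cite{cm13}. Gima, Kobayashi, and Okada~\cite{gko} proved hardness for feedback vertex number two. They also showed that the \emph{local crossing number}, the least $k$ for which a graph is $k$-planar, is NP-hard to approximate within any constant, improving the factor $2-\varepsilon$ of Urschel and Wellens~\cite{uw}. To our knowledge no hardness result was known for cubic graphs, whose $1$-planarity has been studied computationally~\cite{pup}.

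Less is known about fan-planarity. Binucci, Di Giacomo, Didimo, Montecchiani, Patrignani, and Tollis~\cite{source} proved that testing it is NP-complete, by a reduction from $1$-planarity that places two copies of $K_7$ on each edge. Bekos et al.~\cite{bcghk} proved hardness for a given rotation system, while the $2$-layer version is polynomial~\cite{ko}. Applied to the results above, the reduction of~\cite{source} gives hardness for some constant degree bound and for treewidth six. Because of the copies of $K_7$, it gives nothing for smaller treewidth, for degree below six, for near-planar graphs, or for bounded feedback vertex number.

\smallskip
We strengthen the NP-completeness theorem of~\cite{source} to the optimal value of each of these parameters. Our contributions are the following.

\smallskip\noindent$(i)$ Fan-planarity testing is NP-complete for $3$-connected cubic near-planar graphs, with or without a given rotation system (Section~\ref{se:cubic}). Neither the degree nor the number of added edges can be lowered.

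\smallskip\noindent$(ii)$ For the same graphs it is NP-hard to distinguish local crossing number at most $1$ from local crossing number greater than $n^{\varepsilon}$ (Theorem~\ref{th:gap}). This raises the inapproximability factor of~\cite{gko} from a constant to a polynomial. It also shows that $k$-planarity and $k$-matching-planarity are NP-hard on cubic graphs for every fixed $k\ge1$. In contrast, the ordinary crossing number of cubic near-planar graphs can be computed in polynomial time~\cite{riskin,cm11}.

\smallskip\noindent$(iii)$ Fan-planarity testing is NP-complete for graphs that have both treewidth at most three and feedback vertex number at most three (Section~\ref{se:width}). Both bounds are optimal. In particular, the threshold for the feedback vertex number is not the same as for $1$-planarity.

\smallskip
We use several earlier ideas. Bundles of parallel paths go back to Garey and Johnson~\cite{gj}. Forcing two planar graphs to overlap by means of one extra edge is due to Cabello and Mohar~\cite{cm13}. The encoding of choices by rows and columns resembles Marx's grid tiling~\cite{marx}. The reduction from bandwidth to a tree drawn between two poles follows~\cite{kow,gko}; see also~\cite{ors}. The new ingredients are a way to forbid crossings in a cubic graph by building its parts at different scales, a local-to-global argument that keeps such a graph from folding over itself, and a way to make the edges at the poles uncrossable in a fan-planar drawing.

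Section~\ref{se:prelim} fixes the terminology. Section~\ref{se:tame} treats an auxiliary problem needed for $(i)$ and $(ii)$. Section~\ref{se:conclusions} lists open problems.

\section{Preliminary definitions and results}\label{se:prelim}

All graphs are simple. In a \emph{drawing}, vertices are distinct points and edges are Jordan arcs that pass through no vertex. Apart from common ends, edges meet only in finitely many proper crossings, each involving two edges. A drawing is \emph{simple} if any two edges have at most one common point. Two edges are \emph{independent} if they have no common end-vertex. A \emph{rotation system} specifies the cyclic order of the edges at each vertex. The \emph{feedback vertex number} of a graph is the least number of vertices whose deletion leaves a forest.

A drawing is \emph{adjacency-crossing} if no edge is crossed by two independent edges. As in~\cite{source}, a \emph{fan-planar drawing} is a simple adjacency-crossing drawing in which two edges that leave a common vertex never cross a third edge from opposite sides. Testing fan-planarity is in NP~\cite{source}.

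Weaker and stronger variants of this definition are in use~\cite{brandenburg,cfkps}, and our hardness results hold for all of them. Indeed, our negative instances have no adjacency-crossing drawing, simple or not. Our positive instances have simple drawings in which every edge with more than one crossing is a straight-line segment, crossed only by segments with a common end-vertex.

The first property below is immediate. The second follows from the Hanani--Tutte theorem~\cite{tutte} by a small perturbation.

\begin{property}\label{pr:degree}
In an adjacency-crossing drawing of a graph of maximum degree $\Delta\ge3$, each edge crosses at most $\Delta$ other edges.
\end{property}

\begin{property}\label{pr:k33}
If the edges of $K_{3,3}$ are represented by arbitrary curves between their end-vertices, then the curves of some two independent edges have a common point.
\end{property}

Graphs of maximum degree two and graphs of treewidth two are planar. The next lemma gives the remaining easy case.

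\begin{lemma}\label{le:fvs2}
Every graph with feedback vertex number at most two is fan-planar.
\end{lemma}
\begin{proof}
Let $G-\{p,q\}$ be a forest. Draw it without crossings, with its vertices on a horizontal line and its edges below the line. Put $p$ and $q$ at the same height above the line and draw their edges as segments. Every crossing is then between a segment at $p$ and a segment at $q$.\qed
\end{proof}

\section{Tame Drawings of Colored Graphs}\label{se:tame}

Let $H$ be a graph whose vertices are colored, not necessarily properly. In a drawing of $H$ we choose on each edge a \emph{division point} that is not a crossing. It splits the edge into two \emph{halves}, and each half takes the color of its end-vertex. The drawing is \emph{tame} if any two crossing halves have the same color.

\begin{property}\label{pr:loops}
Suppose that the edges of $H$ are drawn as curves that may cross themselves, and that halves of distinct edges cross only if they have the same color. Then cutting out loops gives a tame drawing and creates no new crossing.
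\end{property}

Here, if a deleted loop contains the division point, the point where the loop was cut becomes the new division point.

In this section we reduce 3-SAT to the existence of a tame drawing of a near-planar graph with a constant number of colors. Let $\Phi$ be a formula with clauses $C_1,\dots,C_m$ and variables $x_1,\dots,x_\nu$. The three literals of each clause are numbered $0,1,2$.

Let $\Sigma$ be the surface of the box $[0,3m+6]\times[0,2\nu+4]\times[0,1]$, tiled by unit squares. The \emph{frame} $F$ is the graph formed by the corners and sides of these squares. For a vertex $v$ of $F$, let $W_v$ be the union of the boundaries of the three or four squares that contain $v$. This graph is a subdivided wheel with hub $v$. We first show that $F$ cannot be folded without creating a local crossing.

\begin{lemma}\label{le:rigid}
If $F$ is drawn on the sphere so that no two edges of the same $W_v$ cross, then the drawing extends to a homeomorphism from $\Sigma$ to the sphere.
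\end{lemma}
\begin{proof}
Wheels are $3$-connected, so the face boundaries of the drawing of $W_v$ are its rim and the boundaries of the squares at $v$. For a square $f$ at $v$, let $D_v(f)$ be the closed face of this drawing bounded by $\partial f$.

Let $vw$ be a side of $f$, and let $z$ be a vertex, not on $f$, of the other square containing $vw$. Then $z$ belongs to both $W_v$ and $W_w$. Hence $D_v(f)$ and $D_w(f)$ are both the side of the Jordan curve $\partial f$ that does not contain $z$. So $D(f)=D_v(f)$ does not depend on the corner $v$.

By the Schoenflies theorem, the drawing extends to a continuous map $\varphi$ on $\Sigma$ that sends each square $f$ homeomorphically onto $D(f)$. The squares at a vertex $v$ are sent to distinct faces of the drawing of $W_v$, so $\varphi$ is injective on their union. Thus $\varphi$ is locally injective and, by invariance of domain, a local homeomorphism. Since $\Sigma$ is compact, $\varphi$ is a covering map. The sphere is simply connected, so $\varphi$ is a homeomorphism.\qed
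\end{proof}

We now construct a colored graph $H$ from $\Phi$.

\smallskip\noindent\emph{Cells and doors.}
On the top side of the box, \emph{cell} $(X,Y)$ is the square $[X,X+1]\times[Y,Y+1]$. For $0\le i\le m+1$ and $0\le j\le\nu+1$, \emph{block} $(i,j)$ consists of the six cells with $\lfloor X/3\rfloor=i$ and $\lfloor Y/2\rfloor=j$. Subdivide each edge of $F$ with one vertex, called a \emph{door}.

The \emph{position} of a vertex of $F$ is its triple of coordinates modulo $6$. The position of a door is that of the midpoint of its edge. Each vertex and door also has a \emph{label}. The vertices of $F$, and the doors that do not lie between two cells, are \emph{closed}. If literal $s$ of $C_i$ is $x_j$ (respectively, $\neg x_j$), then the door between cells $(3i+s,2j)$ and $(3i+s,2j+1)$ is \emph{positive} (respectively, \emph{negative}). All other doors are \emph{open}. The color of a vertex of $F$ or of a door is the pair formed by its position and its label.

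\smallskip\noindent\emph{The net.}
Take a grid graph with vertices $b_{i,j}$, for $0\le i\le m+1$ and $0\le j\le\nu+1$, and give all these vertices one new color. Its edges, called \emph{threads}, are subdivided by \emph{keys}. A key for a door is a vertex with the color of that door.
\begin{itemize}
\item The \emph{horizontal} thread from $b_{i,j}$ to $b_{i+1,j}$ has one key for each door between cells $(X-1,Y)$ and $(X,Y)$ with $3i+1\le X\le3i+5$ and $2j\le Y\le2j+1$. The keys appear in order of nondecreasing $X$.
\item The \emph{vertical} thread from $b_{i,j}$ to $b_{i,j+1}$ has one key for each door between cells $(X,Y-1)$ and $(X,Y)$ with $3i\le X\le3i+2$ and $2j+1\le Y\le2j+3$, except for the positive doors with $Y=2j+1$ and the negative doors with $Y=2j+3$. The keys appear in order of nondecreasing $Y$.
\end{itemize}

\noindent\emph{The anchors.}
Join $b_{0,0}$ to the vertex $(1,1)$ of the top side by an edge $e_0$. Join $b_{m+1,\nu+1}$ to the vertex $(3m+4,2\nu+3)$ of the top side by an edge $e^*$.

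\smallskip
The graph $H$ has maximum degree five and uses at most $c=12\cdot12\cdot3\cdot4+1=1729$ colors.

Choose $X_i\in\{3i,3i+1,3i+2\}$ and $Y_j\in\{2j,2j+1\}$, with $X_0=Y_0=1$, $X_{m+1}=3m+3$, and $Y_{\nu+1}=2\nu+2$. The corresponding \emph{standard drawing} of $H$ on $\Sigma$ has $b_{i,j}$ at the center of cell $(X_i,Y_j)$, and has straight threads and anchors. All standard drawings have the same rotation system, which we assign to $H$. The graph $H-e^*$ consists of two connected plane graphs joined by the single edge $e_0$. Hence it is connected and its rotation system is planar.

\begin{lemma}\label{le:sat-yes}
If $\Phi$ is satisfiable, then $H$ has a tame drawing that respects its rotation system and in which each half is crossed at most once.
\end{lemma}
\begin{proof}
Fix a satisfying assignment. For $1\le j\le\nu$, let $Y_j=2j+1$ if $x_j$ is true and $Y_j=2j$ otherwise. For $1\le i\le m$, let $X_i=3i+s$, where literal $s$ of $C_i$ is true.

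In the standard drawing all crossings are between threads and frame edges, and each frame edge is crossed at most once. The only positive or negative door in the column of cells $X_i$ is the one for the chosen literal of $C_i$. Let $x_j$ be its variable. If the door is positive, then $Y_j=2j+1$, so the door's edge is crossed by the thread from $b_{i,j-1}$, which has its key. If the door is negative, then $Y_j=2j$, so its edge is crossed by the thread towards $b_{i,j+1}$, which has its key.

Thus each thread has keys for all the frame edges it crosses, in the right order. Slide the doors, keys, and division points along the curves so that each crossing is between a half at a door and a half at its key.\qed
\end{proof}

\begin{lemma}\label{le:sat-no}
If $H$ has a tame drawing, with any rotation system, then $\Phi$ is satisfiable.
\end{lemma}
\begin{proof}
Take a tame drawing with the fewest crossings. No two halves at the same vertex cross. Otherwise we could exchange their initial parts up to the crossing, pull them apart there, and apply Property~\ref{pr:loops}, losing a crossing.

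The vertices and doors of any $W_v$ have distinct positions, so $W_v$ is drawn without crossings. By Lemma~\ref{le:rigid} we may assume that the drawing is on $\Sigma$, with $F$ in its original place.

Let $w$ be the frame vertex of an anchor. The anchor can cross the frame only on halves at frame vertices with the position of $w$. No such half lies on the boundary of the $2\times2$ square centered at $w$. Hence $b_{0,0}$ lies in block $(0,0)$ and $b_{m+1,\nu+1}$ lies in block $(m+1,\nu+1)$.

A thread can cross the frame only at doors whose color is that of one of its keys. No key is closed, so the whole net lies on the top side. The position of a door determines the direction of its edge. Hence a horizontal thread stays in one row of cells, and a vertical thread stays in one column of cells. It follows that there are integers $X_i$ and $Y_j$ such that each $b_{i,j}$ lies in cell $(X_i,Y_j)$.

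The thread from $b_{i,j}$ to $b_{i+1,j}$ cannot cross the lines $X\equiv3i\pmod6$. Therefore $\lfloor X_{i+1}/3\rfloor\le\lfloor X_i/3\rfloor+1$. Since $\lfloor X_0/3\rfloor=0$ and $\lfloor X_{m+1}/3\rfloor=m+1$, we get $\lfloor X_i/3\rfloor=i$ for all $i$. Likewise, the thread from $b_{i,j}$ to $b_{i,j+1}$ cannot cross the lines $Y\equiv2j$ and $Y\equiv2j+4\pmod6$, which gives $\lfloor Y_j/2\rfloor=j$ for all $j$.

Set $x_j$ to true if and only if $Y_j=2j+1$. We claim that literal $X_i-3i$ of $C_i$ is true. Let $x_j$ be its variable, and let $d$ be the door between cells $(X_i,2j)$ and $(X_i,2j+1)$. Suppose that the literal is false. If $d$ is positive, then $Y_j=2j$ and the thread from $b_{i,j}$ to $b_{i,j+1}$ crosses the edge of $d$. If $d$ is negative, then $Y_j=2j+1$ and the thread from $b_{i,j-1}$ to $b_{i,j}$ crosses it. In either case the key for $d$ was omitted from that thread, and its other keys have other positions. This contradicts tameness.\qed
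\end{proof}

\section{Cubic Near-planar Graphs}\label{se:cubic}

We now simulate the colors of $H$ in a cubic graph. A vertex of color $i$ is replaced by a gadget whose width and length are both about $K^i$. Two gadgets of the same color can pass through each other with one crossing per edge. A gadget of smaller color is too short to cross a noticeable fraction of a gadget of larger color.

Let $\chi(v)\in\{1,\dots,c\}$ be the color of a vertex $v$ of $H$, and let $N=|V(H)|+3|E(H)|$. Let $K\ge2$ be the least power of two such that
\begin{equation}\label{eq:K}
50\,cN^2\log_2K<\sqrt K .
\end{equation}
Then $K$ is polynomial in $N$. Put $t(v)=K^{\chi(v)}$. We first build an auxiliary graph $G_0$.
\begin{itemize}
\item For each vertex $v$ of degree $d$, take a grid with $t(v)$ rows and $d\cdot t(v)$ columns. Divide the columns into $d$ groups of $t(v)$ consecutive columns, and assign the groups to the edges at $v$ in their cyclic order.
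\item Extend each column of this grid from its bottom vertex by a \emph{lead}, which is a path with $t(v)$ inner vertices.
\item For each edge $e$ of $H$, let $w(e)=K$ if $e\ne e^*$, and let $w(e^*)=1$. At each end $v$ of $e$, divide the $t(v)$ leads assigned to $e$ into $w(e)$ equal groups of consecutive leads. Identify the free ends of each group, in order, with the leaves of a complete binary tree (possibly a single vertex). Match the $w(e)$ roots at one end of $e$ with those at the other end by $w(e)$ parallel edges, called \emph{ties}.
\end{itemize}
We think of the grid of $v$ as lying in a small disk around $v$, and of the leads, trees, and ties of $e$ as lying without crossings in a thin band along $e$. This determines the matching and a rotation system of $G_0$.

Let $\hat e$ be the only tie of $e^*$, and let $G_1=G_0-\hat e$. The graph $G_1$ is plane, because the rotation system of $H-e^*$ is planar. Its degrees are between two and four. It is also $2$-connected: the grids are $2$-connected, the grids of adjacent vertices of the connected graph $H-e^*$ are joined by $K\ge2$ disjoint paths, and every other vertex lies on a path between two distinct grid vertices.

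To obtain a cubic graph we use the graph-encoded map of $G_1$~\cite{lins}. Replace each vertex $x$ of degree $d$ with a cycle $Z_x$ of length $2d$. Assign every second edge of $Z_x$ to an edge at $x$, following the rotation at $x$. Replace each edge $xy$ with two parallel edges that join the ends of its edge on $Z_x$ to the ends of its edge on $Z_y$. The result $G_2$ is cubic and plane. In it, a lead at $v$ has become a ladder with $2t(v)$ inner rungs. Finally, for each end $x$ of $\hat e$, subdivide the edge of $Z_x$ that lies in the angle formerly occupied by $\hat e$, and join the two new vertices. Call the resulting graph $G$.

\begin{lemma}\label{le:structure}
The graph $G$ is cubic, near-planar, and $3$-connected. It has at most $K^{2c+1}$ vertices.
\end{lemma}
\begin{proof}
The first two properties hold by construction. A cubic graph is $3$-connected if and only if it is $3$-edge-connected. Suppose that $G_2$ has an edge cut of size at most two. If the cut splits no cycle $Z_x$, then it has twice the size of a cut of $G_1$, hence at least four edges. So it splits some $Z_x$, and both its edges lie on $Z_x$. Since $G_1-x$ is connected, all the other cycles are on one side of the cut. Every vertex of $Z_x$ is joined to one of them by an edge not in the cut, so $Z_x$ is on that side too, a contradiction. Thus $G_2$ is $3$-connected. Subdividing two distinct edges and joining the new vertices preserves $3$-connectivity.

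The grid, leads, and trees at $v$ have at most $20\,t(v)^2$ vertices. Hence $|V(G)|\le160\,|V(H)|K^{2c}+2\le K^{2c+1}$ by~\eqref{eq:K}.\qed
\end{proof}

\begin{lemma}\label{le:cubic-yes}
If $\Phi$ is satisfiable, then $G$ has a simple $1$-planar drawing whose rotation system is the one given by the construction.
\end{lemma}
\begin{proof}
Start with the drawing of Lemma~\ref{le:sat-yes}. Draw each grid near its vertex, draw the trees and ties of each edge near its division point, and let the leads run along the halves. A half at $v$ crosses at most one other half, which has the same color. So each lead at $v$ crosses at most $t(v)$ other leads, and there are no other crossings.

Now thicken this drawing into a drawing of $G$. Where two leads cross, the sides of their ladders form a small square. Place one rung of each ladder across the middle of this square, so that the two rungs cross each other and nothing else. Place at least one rung between any two consecutive squares of a ladder. The $2t(v)$ rungs suffice for this. Every edge is now crossed at most once, and only by an edge of another ladder. Distinct ladders are vertex-disjoint, so the drawing is simple.\qed
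\end{proof}

\begin{lemma}\label{le:cubic-no}
If $G$ has a drawing in which each edge crosses at most $\sqrt K$ other edges, then $H$ has a tame drawing.
\end{lemma}
\begin{proof}
We perform one random experiment for each vertex and for each edge of $H$, all independently.
\begin{itemize}
\item For a vertex $v$, choose a row $R_v$ of its grid uniformly.
\item For an edge $e=uv$, choose one of its ties uniformly. Then choose a leaf uniformly in each of the two trees joined by this tie. Let the \emph{neck} $N_e$ be the path between these leaves through the tie. Let $S_{u,e}$ and $S_{v,e}$ be the leads that end at these leaves, each together with its column.
\end{itemize}
We call these $N$ paths of $G_0$ the \emph{pieces}. The pieces $R_v$ and $S_{v,e}$ are given the color $\chi(v)$. Each of them has at most $5t(v)$ vertices, and contains any given vertex of $G_0$ with probability at most $1/t(v)$. A neck has at most $4c\log_2K$ vertices. If $e\ne e^*$, then $N_e$ contains any given vertex with probability at most $1/K$.

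For a piece $P$, let $P^+$ be the subgraph of $G$ formed by the cycles $Z_x$ with $x\in P$ and by the edges that replace the edges of $P$. It is connected and has at most $10|V(P)|$ edges. For each edge $f$ of $G$ there is a vertex $x(f)$ of $G_0$ such that $f\in P^+$ implies $x(f)\in P$. Let $P$ and $Q$ come from different experiments. Once $P$ is fixed, at most $10|V(P)|\sqrt K$ edges cross $P^+$. By independence,
\begin{equation}\label{eq:prob}
\Pr[\text{$P^+$ crosses $Q^+$}]\le10\sqrt K\,|V(P)|\,\max_x\Pr[x\in Q].
\end{equation}

Say that two pieces \emph{conflict} if they come from different experiments and either one of them is a neck or they have different colors. Conflicting pieces are vertex-disjoint. If neither is a neck, let $P$ be the one of smaller color. Then~\eqref{eq:prob} is at most $50/\sqrt K$. Otherwise let $P$ be a neck, taking $P=N_{e^*}$ if this is one of the two pieces. Then~\eqref{eq:prob} is at most $40c\log_2K/\sqrt K$. There are fewer than $N^2$ pairs. By~\eqref{eq:K}, there is an outcome in which the drawings of $P^+$ and $Q^+$ are disjoint for all conflicting $P$ and $Q$. Fix this outcome.

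Place each vertex $v$ of $H$ at a vertex of $R_v^+$. Every column meets every row of its grid. So, for each edge $e=uv$, there is a walk from $u$ to $v$ that runs in turn through
\[
R_u^+,\quad S_{u,e}^+,\quad N_e^+,\quad S_{v,e}^+,\quad R_v^+ .
\]
Draw $e$ closely along this walk, in general position, and put its division point in the part along $N_e^+$.

A piece used for $e$ and a piece used for another edge are either the same row or come from different experiments. Hence the curves of distinct edges can cross only along two pieces that are not necks and have the same color. Such a crossing is between halves of that color. Property~\ref{pr:loops} now gives a tame drawing.\qed
\end{proof}

The graph $G$ can be built in polynomial time. For $\varepsilon=1/(4c+2)$, Lemma~\ref{le:structure} gives $|V(G)|^{\varepsilon}\le\sqrt K$. Together with Lemmas~\ref{le:sat-no}, \ref{le:cubic-yes}, and~\ref{le:cubic-no}, this proves the following.

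\begin{theorem}\label{th:gap}
There is an $\varepsilon>0$ with the following property. Given an $n$-vertex $3$-connected cubic near-planar graph $G$ and a rotation system of $G$, it is NP-hard to distinguish between these two cases:
\begin{itemize}
\item[$(a)$] $G$ has a simple $1$-planar drawing with the given rotation system;
\item[$(b)$] every drawing of $G$ has an edge that crosses more than $n^{\varepsilon}$ other edges.
\end{itemize}
\end{theorem}

A simple $1$-planar drawing is fan-planar. By Property~\ref{pr:degree}, each edge in a fan-planar drawing of a cubic graph crosses at most three others. In a $k$-matching-planar drawing of a cubic graph, each edge crosses at most $6k$ others, because the ends of a maximal matching cover the crossing edges. We therefore obtain our first strengthening of~\cite{source}.

\begin{corollary}\label{co:cubic}
Fan-planarity testing is NP-complete for $3$-connected cubic near-planar graphs, with or without a given rotation system. On these graphs, $k$-planarity and $k$-matching-planarity are NP-hard for every fixed $k\ge1$, and the local crossing number is NP-hard to approximate within a factor $n^{\varepsilon}$.
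\end{corollary}

\section{Graphs of Small Treewidth and Feedback Vertex Number}\label{se:width}

The \emph{bandwidth} of a graph is the least $\beta$ for which its vertices can be numbered with distinct integers so that adjacent vertices differ by at most $\beta$. We use the following result of Dubey, Feige, and Unger~\cite{dfu}: \emph{for every constant $\gamma\ge1$, given a tree $T$ and an integer $\beta$, it is NP-hard to distinguish whether the bandwidth of $T$ is at most $\beta$ or greater than $\gamma\beta$.} We take $\gamma=72$. Let $T$ have $n\ge2$ vertices, and assume $1\le\beta\le n$.

We first build a tree $T^*$ of maximum degree at most four.
\begin{itemize}
\item Replace each vertex $v$ of $T$ with a path $v_1,\dots,v_n$. Let $P$ be the set of these $n^2$ vertices.
\item Replace each edge $vw$ of $T$ with a \emph{link}, which is a path with $4\beta n$ edges from some $v_a$ to some $w_{a'}$. No vertex of $P$ is used for two links.
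\item Attach to each vertex of $P$ a \emph{leg}, which is a path with $n$ edges. Let $Q$ be the set of the free ends of the legs.
\end{itemize}
Let $G^*$ be obtained from $T^*$ by adding a vertex $p$ adjacent to all of $P$ and a vertex $q$ adjacent to all of $Q$.

\begin{lemma}\label{le:bandwidth}
If $G^*$ has an adjacency-crossing drawing in which the edges at $p$ and $q$ are uncrossed, then $T$ has bandwidth at most $72\beta$.
\end{lemma}
\begin{proof}
By Property~\ref{pr:degree}, each edge of $T^*$ crosses at most four others. Arrange $P$ cyclically according to the rotation at $p$, and let $d$ be the distance in this cyclic order.

Let $\pi$ be a link or an edge $v_av_{a+1}$. Let $y$ and $z$ be its ends and $\lambda$ its number of edges. The drawing of $\pi$ contains a Jordan arc from $y$ to $z$, which forms a Jordan curve $J$ together with $py$ and $pz$. The edges at $p$ are uncrossed, so the two open intervals of $P$ between $y$ and $z$ lie on different sides of $J$. Thus $J$ separates at least $d(y,z)-1$ vertices of $P$ from $q$. The leg of each such vertex must cross $\pi$, so $d(y,z)\le4\lambda+1$. In particular $d(v_a,v_{a+1})\le5$, and the ends of a link are at distance at most $16\beta n+1$.

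Fix $z_0\in P$ and put $\phi(z)=d(z,z_0)$. The function $\phi$ takes each value at most twice. We have $|\phi(v_a)-\phi(v_1)|\le5(n-1)$ for all $v$ and $a$. For each edge $vw$ of $T$,
\[
|\phi(v_1)-\phi(w_1)|\le10(n-1)+16\beta n+1\le26\beta n .
\]
Number the vertices $v$ of $T$ in order of nondecreasing $\phi(v_1)$, and consider an edge $vw$. For all vertices $x$ from $v$ to $w$ in this order, the $n$ values $\phi(x_a)$ lie in one interval of length at most $26\beta n+10(n-1)$. This interval contains at most $36\beta n$ integers. Hence there are at most $72\beta$ such vertices $x$.\qed
\end{proof}

The hypothesis on $p$ and $q$ is essential, since $G^*$ is always fan-planar by Lemma~\ref{le:fvs2}. We will enforce it with a single additional vertex of high degree and many copies of the following tree. Let $B$ have a root $b$ with children $x_1,x_2,x_3$, each of which has three children of its own.

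\begin{lemma}\label{le:forcing}
Add to $B$ two vertices $a$ and $z$, each adjacent to all vertices of $B$. In every adjacency-crossing drawing of this graph, some edge at $z$ is crossed.
\end{lemma}
\begin{proof}
Suppose not. For each $i$, the vertices $a,x_i,z$ and the children of $x_i$ span a $K_{3,3}$. By Property~\ref{pr:k33}, $x_i$ has two distinct children $y$ and $y'$ such that $ay$ crosses $x_iy'$. Let $\alpha_i$ be the curve that follows $ay$ from $a$ to this crossing and then follows $x_iy'$ to $x_i$.

For $l\ne i$, the edge $bx_l$ is independent of both $ay$ and $x_iy'$. These two edges cross each other, so $bx_l$ crosses neither of them. Hence the curves $\alpha_i$, $bx_i$, and $zx_i$, for $i=1,2,3$, represent a $K_{3,3}$ in which independent edges are disjoint. This contradicts Property~\ref{pr:k33}.\qed
\end{proof}

Fix a vertex $v$ of $T$ and put $u=v_1$. Let $A$ be the tree formed by $T^*$ and two copies $B_p$ and $B_q$ of $B$. The root of $B_p$ is joined to $u$ by an edge, and the root of $B_q$ is joined to $u$ by a path with $n$ edges. A \emph{module} consists of a copy of $A$ and the following edges to three \emph{poles} $p,q,r$:
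\begin{itemize}
\item \emph{$p$-edges} from $p$ to all vertices of $P$ and of $B_p$;
\item \emph{$q$-edges} from $q$ to all vertices of $Q$ and of $B_q$;
\item \emph{$r$-edges} from $r$ to all vertices of $B_p$ and of $B_q$.
\end{itemize}
The edges of $A$ are called \emph{tree edges}. Let $s$ be the number of edges of a module. Let $G_T$ consist of $5(2s+1)$ modules that share the three poles and are otherwise disjoint.

\begin{lemma}\label{le:width}
The graph $G_T$ has feedback vertex number at most three and treewidth at most three.
\end{lemma}
\begin{proof}
Deleting the poles leaves a forest. The tree $A$ is the union of three subtrees that share only $u$, and each of them is adjacent to only two poles apart from the edge $pu$. Take a tree-decomposition of width one of each subtree, and add its two poles to all bags. Attach a bag containing $u$ from each of the three decompositions to a new bag $\{p,q,r,u\}$, which also covers $pu$. Finally, connect the new bags of all modules in a path.\qed
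\end{proof}

\begin{lemma}\label{le:width-yes}
If $T$ has bandwidth at most $\beta$, then $G_T$ is fan-planar.
\end{lemma}
\begin{proof}
We first draw $A$ in a rectangle. Put the paths $v_1,\dots,v_n$ one after another along the top side, in an order of $T$ of bandwidth at most $\beta$. Draw the legs vertically down to the bottom side. Draw the links as arcs below the top side, so that two links cross once if their ends alternate and do not cross otherwise.

Draw $B_p$ without crossings in a small gap just to the left of $u$, with all its vertices on the top side. Draw $B_q$ similarly on the bottom side, next to the end of the leg of $u$. Let the path from $u$ to $B_q$ follow that leg.

At most $(\beta+1)n-2$ vertices of $P$ lie between the ends of a link. Each of them accounts for one crossing with a leg and at most one crossing with another link. The path to $B_q$ adds at most one more. So a link has at most $4\beta n$ crossings. Each leg, and the path to $B_q$, has at most $n-1$ crossings. We can therefore place the inner vertices of these paths so that the drawing of $A$ is simple and $1$-planar.

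Now take the triangle with corners $(0,1)$, $(0,-1)$, and $(1,0)$. Map the rectangles of all modules homeomorphically onto disjoint vertical slices of it, with top sides going to its upper side and bottom sides to its lower side. Put $p=(0,2)$, $q=(0,-2)$, and $r=(2,0)$, and draw the edges at the poles as segments. These segments lie outside the triangle. Above the horizontal axis, their only crossings are between $p$-edges and $r$-edges. Below it, their only crossings are between $q$-edges and $r$-edges. The drawing is thus fan-planar.\qed
\end{proof}

\begin{lemma}\label{le:width-no}
If $G_T$ has an adjacency-crossing drawing, then $T$ has bandwidth at most $72\beta$.
\end{lemma}
\begin{proof}
Tree edges of different modules are independent, so each edge is crossed by tree edges of at most one module. Form a digraph on the modules, with an arc from $M$ to $M'\ne M$ if an edge of $M$ is crossed by a tree edge of $M'$. Its out-degrees are at most $s$. Its underlying graph is therefore $(2s+1)$-colorable and has an independent set of five modules. Discard all other modules. From now on, a crossing between two different modules involves no tree edge.

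Call a module \emph{$p$-bad} if it has a $p$-edge that is not crossed by any $r$-edge of another module. Define \emph{$q$-bad} in the same way. We claim that at most two modules are $p$-bad. Suppose that $M_1,M_2,M_3$ are $p$-bad, and choose three edges in each $M_i$ as follows.
\begin{itemize}
\item Let $e_i$ be a $p$-edge that is not crossed by any $r$-edge of another module.
\item By Lemma~\ref{le:forcing}, applied to $B_q$ with $q$ and $r$, some $q$-edge $f_i$ is crossed by an edge of $M_i$ that is not incident to $p$. That edge is independent of all $p$-edges of other modules, so none of these crosses $f_i$.
\item By Lemma~\ref{le:forcing}, applied to $B_p$ with $p$ and $r$, some $r$-edge $g_i$ is crossed by an edge of $M_i$ that is not incident to $q$. For the same reason, no $q$-edge of another module crosses $g_i$.
\end{itemize}
Extend $e_i$, $f_i$, and $g_i$ along tree edges to the vertex $u$ of $M_i$. The nine resulting curves represent a $K_{3,3}$ with the poles on one side. Two independent edges of this $K_{3,3}$ lie in different modules and end at different poles, so their curves are disjoint. This contradicts Property~\ref{pr:k33} and proves the claim. The same argument with $p$ and $q$ exchanged shows that at most two modules are $q$-bad.

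Hence some module $M$ is neither $p$-bad nor $q$-bad. Each $p$-edge and each $q$-edge of $M$ is crossed by an $r$-edge of another module. Such an $r$-edge is independent of every edge of the copy of $G^*$ in $M$. So, in the drawing of this copy, the edges at $p$ and $q$ are uncrossed, and Lemma~\ref{le:bandwidth} applies.\qed
\end{proof}

The graph $G_T$ can be built in polynomial time. Lemmas~\ref{le:fvs2} and~\ref{le:width}--\ref{le:width-no} give our second strengthening of~\cite{source}.

\begin{theorem}\label{th:width}
Fan-planarity testing is NP-complete for graphs that have both treewidth at most three and feedback vertex number at most three. If either parameter is at most two, the graph is fan-planar.
\end{theorem}

\section{Conclusions and Open Problems}\label{se:conclusions}

For each of four parameters, fan-planarity testing passes directly from trivial to NP-complete. This happens at maximum degree three, at one edge away from planarity, at treewidth three, and at feedback vertex number three. The first two bounds are attained together, and so are the last two. We have not combined restrictions from the two pairs, and the following questions remain.

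\begin{itemize}
\item Is fan-planarity testing NP-hard for cubic graphs of bounded treewidth, or for near-planar graphs of bounded treewidth?
\item What is the smallest pathwidth for which the problem is NP-hard?
\item Our proof of Theorem~\ref{th:gap} gives only $\varepsilon=1/6918$. What is the best exponent?
\end{itemize}

\end{document}
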